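# Exceptional translations for images of fractional Brownian sheets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a fractional Brownian sheet. Balança proved that almost surely, for every Borel set $F$, the image $X(F+t)$ has the expected dimension for Lebesgue-almost every $t$. We replace Lebesgue measure by any member of a large class of measures, which includes measures of dimension zero, and we bound the Hausdorff dimension of the set of exceptional $t$. For one-parameter fractional Brownian motion, including Kaufman's original case of linear Brownian motion, the exceptional set always has Hausdorff dimension zero. It can nevertheless be residual.

## 1. Known and new results

Let $X=(X_1,\dots,X_d)$ be a continuous $(N,d)$-fractional Brownian sheet with index $H\in(0,1)^N$. Its components are independent centred Gaussian fields with covariance
$$\prod_{\ell=1}^N\tfrac12\big(|x_\ell|^{2H_\ell}+|y_\ell|^{2H_\ell}-|x_\ell-y_\ell|^{2H_\ell}\big).$$
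Put
$$\rho(x,y)=\max_\ell|x_\ell-y_\ell|^{H_\ell},\qquad Q=\sum_\ell 1/H_\ell .$$
We write $\dim$ for Euclidean Hausdorff dimension and $\dim_\rho$ for Hausdorff dimension in the metric $\rho$, so that $\dim_\rho\mathbb R^N=Q$. Balls $B(x,r)\subset\mathbb R^N$ are closed $\rho$-balls, and $\pi_\ell$ is the $\ell$-th coordinate projection. A *slab of width $r$* is a set
$$S_\ell(x,r)=\{y:|y_\ell-x_\ell|^{H_\ell}\le r\}.$$

If $d\ge Q$, then almost surely $\dim X(F)=\dim_\rho F$ for all Borel $F\subset(0,\infty)^N$ [8, 12]. **We assume $d<Q$**, where this fails. For a Borel set $F\subset(0,\infty)^N$, let $E(F)$ be the set of $t\in[0,\infty)^N$ at which at least one of the following fails:
$$\dim X(F+t)=\min\{d,\dim_\rho F\};\tag{1}$$
$$X(F+t)\text{ has positive Lebesgue measure if }\dim_\rho F>d.\tag{2}$$

### Previous results

Kaufman [7] proved for linear Brownian motion that almost surely $E(F)$ is Lebesgue-null for every closed $F$. This was extended to the $(N,1)$-Brownian sheet by Khoshnevisan, Wu and Xiao [8]. Wu and Xiao extended it to fractional Brownian motion [11] and to sheets with $d\max_\ell H_\ell\le1$ [12]. Balança [1, Theorems 1 and 2] proved it for all Borel sets and all $d<Q$.

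In a different direction, Balka and Peres [2] obtained uniform results without translation for the subsets of a fixed small set. I know of no earlier bound on $E(F)$, valid for all $F$ simultaneously, beyond Lebesgue measure zero, even for linear Brownian motion.

### New results

Call a locally finite Borel measure $\nu$ on $[0,\infty)^N$ *branching* if, for $\nu$-almost every $t$, every $\ell$ and every $\alpha>1$,
$$\nu\big(B(t,r)\cap S_\ell(t,r^\alpha)\big)\le|\log r|^{-11}\,\nu(B(t,r))\quad\text{for all small }r.\tag{3}$$

**Theorem 1.** *Almost surely, $E(F)$ is $\nu$-null for every Borel set $F\subset(0,\infty)^N$ and every branching measure $\nu$.*

The measure may depend on both the sample path and $F$. The following measures are branching.

- Lebesgue measure. This case is the result of [1].
- Any product of $N$ exact-dimensional measures on $[0,\infty)$ of positive dimensions, however small.
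- The product of $N$ copies of the natural measure on the central Cantor set whose $j$-th stage has $2^j$ intervals of length $4^{-j^2}$. Each factor gives mass comparable to $2^{-\sqrt{\log_4(1/u)}}$ to intervals of radius $u$ centred in its support, which implies (3).

By the last example, one deterministic compact set of dimension zero almost surely contains good translations for every $F$.

**Theorem 2.** *Almost surely, for every Borel set $F\subset(0,\infty)^N$,*
$$\dim_\rho E(F)\le Q-\frac{|\dim_\rho F-d|}{10Nd}.$$
*If $\dim_\rho F=d$, then $E(F)$ is a countable union of sets of $\rho$-dimension less than $Q$.*

Each of Theorems 1 and 2 strengthens Balança's theorems for all $N,d,H$ and $F$. In many cases we obtain the optimal dimension bound. Put
$$\dim_*F=\max\Big\{\frac{\dim_\rho F}{N},\ \frac{\dim\pi_1F}{H_1},\dots,\frac{\dim\pi_NF}{H_N}\Big\}.$$

**Theorem 3.** *Almost surely, for every Borel set $F\subset(0,\infty)^N$, the following hold for all $t$ outside a set of Hausdorff dimension zero: $\dim X(F+t)\ge\min\{d,\dim_*F\}$, and $X(F+t)$ has positive Lebesgue measure if $\dim_*F>d$.*

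*Hence $\dim E(F)=0$ whenever $\dim_*F=\dim_\rho F$ or $\dim_*F>d$. In particular, if $N=1$, then almost surely $\dim E(F)=0$ for every Borel set $F$.*

**Theorem 4.** *Almost surely, the following holds for every Borel set $F\subset(0,\infty)^N$ whose Hausdorff and packing dimensions in the metric $\rho$ agree. There is a set $D\subset\mathbb R$ with $\dim D=0$ such that (1) holds for every $t$ having no coordinate in $D$. In particular, (1) fails on a set of Euclidean dimension at most $N-1$.*

**Proposition 5.** *For every continuous $f:[0,\infty)^N\to\mathbb R^d$ there is a compact $F\subset[1,2]^N$ such that $\dim f(F+t)<\min\{d,\dim_\rho F\}$ for a dense $G_\delta$ set of $t$.*

Thus $E(F)$ can be uncountable and of full packing dimension, even when $N=1$. It also follows that Theorem 1 cannot hold for all nonatomic measures. We do not determine whether $\dim E(F)=0$ for every $F$ when $N\ge2$, and the constant in Theorem 2 is not optimized.

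### Method

The earlier proofs integrate an energy over $t$. Our main tool, Proposition 8, instead counts the bad translations at a single scale, uniformly over all measures on the parameter space. Its proof is modelled on the union bound showing that a random function is a randomness extractor. Because it is uniform, we can apply it to measures on the approximate level sets of $X$ itself. That step is analogous to block-source extraction [10].

## 2. Preliminaries

Fix an integer $a\ge2$ and put $I=[1/a,a]^N$ and $J=[0,a]^N$. We work with measures on $I$ and translations in $J$, and take a countable union over $a$ at the end.

Throughout, $n$ is a large integer and
$$\delta=2^{-n},\qquad\sigma=n^4\delta.$$
Constants $c,C>0$ do not depend on $n$. We write $A\lessapprox B$ for $A\le n^CB$.

A measure $\mu$ is *$\gamma$-Frostman* if its total mass satisfies $0<\|\mu\|\le1$ and $\mu(B(x,r))\le r^\gamma$ for all $x,r$. By Frostman's lemma in metric spaces ([5], [9, Chapter 8]), every analytic set of $\rho$-dimension greater than $\gamma>0$ has a compact subset carrying such a measure. We write $\mu_t$ for the image of $\mu$ under $x\mapsto X(x+t)$.

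On $I+J$ we have $\mathbb E|X(p)-X(q)|^2\le C\rho(p,q)^2$. By Dudley's entropy bound, $X$ almost surely has modulus of continuity $O(u\sqrt{\log(1/u)})$ with respect to $\rho$. This gives the upper bound in (1) for all $F$ and $t$. It also shows that almost surely, for large $n$ and all $p,q\in I+J$,
$$|X(p)|\le n-1,\qquad |X(p)-X(q)|\le n\max\{\rho(p,q),\delta^2\}.\tag{4}$$

Fix $\delta^2$-nets $I_n\subset I$ and $J_n\subset J$ of cardinality at most $e^{Cn}$, with Borel rounding maps $x\mapsto x^*$ and $t\mapsto t^*$. By (4),
$$|X(x+t)-X(x^*+t^*)|\le2n\delta^2.\tag{5}$$

A *box* is a set $U=\{u:|u_\ell|^{H_\ell}\le r_\ell\text{ for all }\ell\}$ with *radii* $r_\ell\in(0,1]$. Its *weight* is $w(U)=r_1\cdots r_N$.

The next lemma is a form of local nondeterminism. It is proved by Kahane's Fourier argument [6], as in [12]. Related product bounds appear in [1, 3].

**Lemma 6.** *If $p\in I+J$, $U$ is a box, and $P\subset(I+J)\setminus(p+U)$ is finite, then*
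$$\operatorname{Var}\big(X_1(p)\mid X_1(q),\,q\in P\big)\ge c\,w(U)^2.$$

*Proof.* Put $e_q(\xi)=\prod_\ell(e^{iq_\ell\xi_\ell}-1)$. The spectral representation gives, for real $b_q$,
$$v:=\mathbb E\Big(X_1(p)-\sum_{q\in P}b_qX_1(q)\Big)^2=c_H\int\Big|e_p-\sum_q b_qe_q\Big|^2\prod_\ell|\xi_\ell|^{-2H_\ell-1}\,d\xi .$$
Choose a smooth $\chi$ supported in $(-1/a,1/a)$ with $\chi(0)=1$. Put $h_\ell(u)=\chi\big((u-p_\ell)/r_\ell^{1/H_\ell}\big)$ and $h=\bigotimes_\ell h_\ell$. Then $h(p)=1$ and $h=0$ on $P$. Since $h_\ell(0)=0$, Fourier inversion gives $h(q)=(2\pi)^{-N}\int e_q\hat h$. By Cauchy–Schwarz,
$$1=\Big|h(p)-\sum_q b_qh(q)\Big|^2\le Cv\prod_\ell\int|\hat h_\ell(\xi)|^2|\xi|^{2H_\ell+1}d\xi\le Cv\prod_\ell r_\ell^{-2}.\qquad\square$$

Fix a smooth even probability density $\phi$ supported in the unit ball of $\mathbb R^d$, with $\phi(0)>0$. Put $\phi_n=2^{nd}\phi(2^n\cdot)$ and $\psi_n=\phi_n-\phi_{n-1}$. For a finite measure $\zeta$ on $\mathbb R^d$, define
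$$\mathcal G_n(V)=\{g:\|g\|_\infty\le1,\ \|g\|_1\le V\delta^d\},\qquad L_n(\zeta,V)=\sup_{g\in\mathcal G_n(V)}\int\psi_n*g\,d\zeta .$$
The functions $\psi_n*g$ are bounded by $2$ and are $C/\delta$-Lipschitz. Hence $0\le L_n(\zeta,V)\le2\|\zeta\|$, and $L_n(\mu_t,V)$ is continuous in $t$. Also, $L_n$ is subadditive in $\zeta$ and nondecreasing in $V$.

**Lemma 7.** *Let $\zeta$ be finite and compactly supported, let $0<s\le d$, and suppose that $\sum_n nL_n(\zeta,2^{ns})<\infty$. If $s=d$, then $\zeta$ is absolutely continuous. If $s<d$, then $\zeta$ vanishes on sets of dimension less than $s$.*

*Proof.* Write $L_n=L_n(\zeta,2^{ns})$. Suppose $s=d$. The functions $\psi_n*\zeta$ are supported in a fixed bounded set, so $\|\psi_n*\zeta\|_1\le CL_n$ by duality. Thus $\phi_n*\zeta$ converges in $L^1$, and $\zeta$ has a density.

Suppose $s<d$. Let $A_n$ be a union of at most $2^{ns}$ dyadic cubes of side $2^{-n}$. Then $1_{A_n}\le C\phi_n*1_{A_n}$, and $1_{A_n}\in\mathcal G_j(2^{js})$ for $j\le n$. Put $n'=\lfloor n(d-s)/(2d)\rfloor$ and write $\phi_n=\phi_{n'}+\sum_{n'<j\le n}\psi_j$. This gives
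$$\zeta(A_n)\le C2^{-n(d-s)/2}+C\sum_{j>n'}L_j .$$
The right side is summable in $n$. For every $n_0$, a set of dimension less than $s$ has a cover of the form $\bigcup_{n\ge n_0}A_n$, so it is $\zeta$-null. $\square$

## 3. Few translations are bad at one scale

Put $M=4d+29$.

**Proposition 8.** *Almost surely, the following holds for all large $n$. For every finite measure $\mu$ on $I$, every integer $V\ge1$ and every box $U$ with $w(U)\ge\sigma$, the set of $t\in J$ satisfying*
$$L_n(\mu_t,V)>n^{-3}\|\mu\|+n^MV\sup_x\mu(x+U)\tag{6}$$
*can be covered by $n^8$ translates of $U$.*

*Proof.* **Step 1: finitely many test functions.** Given $g\in\mathcal G_n(V)$, restrict it to $[-n,n]^d$, average it over the grid cubes of side $n^{-4}\delta$, and round its values towards zero to multiples of $n^{-4}$. Call the result $g^*$.

The kernel $\psi_n$ is supported in a ball of radius $2\delta$ and satisfies $|\nabla\psi_n|\le C\delta^{-d-1}$. Therefore
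$$|\psi_n*g-\psi_n*g^*|\le Cn^{-4}\quad\text{on }\{|z|\le n-1\}.\tag{7}$$
Since $\|g^*\|_1\le V\delta^d$, the function $g^*$ is nonzero on at most $Vn^{4d+4}$ of the at most $e^{Cn}$ grid cubes. So $g^*$ belongs to a deterministic family of at most $\exp(CVn^{4d+5})$ functions.

**Step 2: a union bound.** Put $k=n^8$ and $m=Vn^{4d+12}$. Call a configuration $x_1,\dots,x_m\in I_n$, $t_1,\dots,t_k\in J_n$ *scattered* if some box of weight at least $2^{-N}\sigma$ contains none of the differences
$$(x_i+t_j)-(x_{i'}+t_{j'}),\qquad(i,j)\ne(i',j').$$
We claim that almost surely, for large $n$, all $V$, all scattered configurations and all $g_1^*,\dots,g_k^*$ from Step 1,
$$\frac1{mk}\sum_{i,j}(\psi_n*g_j^*)(X(x_i+t_j))\le\tfrac12n^{-3}.\tag{8}$$

Fix these data and reveal the vectors $X(x_i+t_j)$ one at a time. By Lemma 6, each has an isotropic Gaussian conditional density $f$ with standard deviation at least $c\sigma$. Since $\int\psi_n=0$,
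$$\|\psi_n*f\|_1\le\int|\psi_n(y)|\,\|f(\cdot-y)-f\|_1\,dy\le C\delta/\sigma=Cn^{-4}.$$
So every summand in (8) is bounded by $2$ and has conditional mean at most $Cn^{-4}$. By Azuma's inequality, (8) fails with probability at most $\exp(-cmkn^{-6})=\exp(-cmn^2)$.

For given $n$ and $V$, the number of choices of the data is at most
$$\exp\big(Cn(m+k)+CkVn^{4d+5}\big)\le\exp(Cmn).$$
For large $n$ the total failure probability is therefore at most $\sum_{V\ge1}e^{-Vn}$. The Borel–Cantelli lemma proves the claim.

**Step 3: arbitrary measures.** Suppose the conclusion fails for some $\mu,V,U$, and put $\kappa=\sup_x\mu(x+U)$. Choose successively $t_1,\dots,t_k$ satisfying (6) with $t_j-t_{j'}\notin U$ for $j\ne j'$. Let $g_j\in\mathcal G_n(V)$ witness (6) at $t_j$, and set
$$\Phi(x)=\frac1k\sum_j(\psi_n*g_j)(X(x+t_j)).$$
Since $\Phi\le2$, inequality (6) gives
$$\mu\{\Phi>n^{-3}\}>\tfrac12n^MV\kappa\ge mk^2\kappa .$$
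We can therefore choose successively $x_1,\dots,x_m\in\{\Phi>n^{-3}\}$ such that
$$x_i\notin x_{i'}+t_{j'}-t_j+U\qquad\text{for all }i'<i\text{ and all }j,j'.$$

All differences of the points $x_i+t_j$ now lie outside $U$. Every radius of $U$ is at least $\sigma\ge8\delta^2$. So the rounded configuration $(x_i^*),(t_j^*)$ is scattered, as witnessed by the box with half the radii of $U$. By (4), (5) and (7), its average in (8) is at least $n^{-3}-Cn^{-4}-Cn\delta$. This contradicts (8) for large $n$. $\square$

We apply the proposition after splitting a measure according to coordinates.

**Lemma 9.** *Let $\mu$ be dominated by a $\gamma$-Frostman measure, and let $V\ge1$ and $r>0$. Then $\mu=\mu^0+\mu^1+\dots+\mu^N$, where*
$$\|\mu^0\|\le(n^{M+3}V)^Nr^\gamma,\qquad n^MV\sup_x\mu^\ell(S_\ell(x,r))\le3n^{-3}\|\mu\|\quad(1\le\ell\le N).$$

*Proof.* Partition the $\ell$-th axis into half-open intervals of length $r^{1/H_\ell}$. Call an interval heavy if its preimage under $\pi_\ell$ has mass greater than $\|\mu\|/(n^{M+3}V)$.

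Let $\mu^0$ be the restriction of $\mu$ to the points all of whose coordinates lie in heavy intervals. These points lie in at most $(n^{M+3}V)^N$ sets of $\rho$-diameter at most $r$. Assign every other point to $\mu^\ell$, where $\ell$ is its first coordinate that is not in a heavy interval. The projection of $S_\ell(x,r)$ meets at most three intervals, which gives the second bound. $\square$

### Proof of Theorem 3

Fix $0<s\le d$ with $s<\dim_*F$, and put $V=\lceil\delta^{-s}\rceil$. For a small $\varepsilon\in(0,1/N)$, put $r=\sigma\delta^{-(N-1)\varepsilon}$. Let $U_\ell$ be the box with $\ell$-th radius $r$ and all other radii $\delta^\varepsilon$. For large $n$,
$$w(U_\ell)=\sigma,\qquad U_\ell\subset B(0,\delta^\varepsilon)\cap S_\ell(0,r).$$
We claim that some nonzero finite measure $\mu$, carried by a compact subset of $F$, satisfies
$$L_n(\mu_t,V)\le Cn^{-3}\quad\text{for all $t\in J$ outside $Nn^8$ balls of radius }2^{-\varepsilon n}\tag{9}$$
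for all large $n$. There are two cases.

*Case 1: $\dim_\rho F>Ns$.* Take $\mu$ to be $\gamma$-Frostman with $\gamma>Ns$, and apply Lemma 9. If $\varepsilon$ is small enough, $\|\mu^0\|$ decays exponentially in $n$. Proposition 8, applied to each $\mu^\ell$ with the box $U_\ell$, gives (9).

*Case 2: $\dim\pi_\ell F>H_\ell s$ for some $\ell$.* Take a Frostman measure on the analytic set $\pi_\ell F$. Lift it to $F$ by the Jankov–von Neumann selection theorem, and restrict it to a compact set. This gives $\mu$ with $\mu(S_\ell(x,u))\le u^\gamma$ for some $\gamma>s$ and all $x,u$. If $\varepsilon$ is small enough, $n^MVr^\gamma$ decays exponentially, and Proposition 8 gives (9).

The set of $t$ lying in the balls of (9) for infinitely many $n$ has dimension zero, because $\sum_n n^82^{-\varepsilon\tau n}<\infty$ for every $\tau>0$. For all other $t\in J$, Lemma 7 gives $\dim X(F+t)\ge s$, and positive measure if $s=d$.

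If $\dim_*F>d$, take $s=d$. Otherwise let $s$ increase to $\dim_*F$ along a sequence. $\square$

## 4. Localization to level sets

Case 1 above loses a factor $N$, because $\mu^0$ occupies about $V^N$ balls. We remove this loss by confining $t$ to a small ball and splitting $\mu$ along approximate level sets of $X$. On each piece, a very small $V$ suffices.

**Proposition 10.** *Almost surely, the following holds. Let $\mu$ be $\gamma$-Frostman on $I$, and let $0<s\le d$ and $0<\varepsilon<1$ satisfy $s+Nd\varepsilon<\gamma$. Put $R=\delta^{1-\varepsilon}$. For all large $n$, all $t_0\in J$ and all finite measures $\nu$ on $J\cap B(t_0,R)$,*
$$\int L_n(\mu_t,\delta^{-s})\,d\nu(t)\le Cn^{-3}\|\nu\|+2n^8\sup_{\ell,u}\nu(S_\ell(u,\sigma)).\tag{10}$$

*Proof.* Tile $\mathbb R^d$ by half-open cubes $\Gamma$ of side $R$. Let $\Gamma^+$ be the concentric cube of side $5nR$, and let $\mu_\Gamma$ be the restriction of $\mu$ to $\{x:X(x+t_0)\in\Gamma\}$. For such $x$ and for $t\in J\cap B(t_0,R)$, estimate (4) gives
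$$(\psi_n*g)(X(x+t))=(\psi_n*(g1_{\Gamma^+}))(X(x+t)).\tag{11}$$

Put $V=\lceil(5nR/\delta)^d\rceil\lessapprox\delta^{-d\varepsilon}$. If $\|g\|_\infty\le1$, then $g1_{\Gamma^+}\in\mathcal G_n(V)$. Split each $\mu_\Gamma$ by Lemma 9, with this $V$ and with $r=\sigma$.

Each remainder satisfies $\|\mu^0_\Gamma\|\lessapprox\delta^{\gamma-Nd\varepsilon}$. The absolute value of (11) is at most $C\delta^{-d}\int_{\Gamma^+}|g|$, and the cubes $\Gamma^+$ overlap at most $Cn^d$ times. So, for $g\in\mathcal G_n(\delta^{-s})$,
$$\sum_\Gamma\int|(\psi_n*g)(X(x+t))|\,d\mu^0_\Gamma(x)\lessapprox\delta^{\gamma-Nd\varepsilon}\,\delta^{-d}\|g\|_1\le\delta^{\gamma-Nd\varepsilon-s}.$$
The left side is therefore at most $n^{-3}$ for large $n$.

For $\ell\ge1$, apply Proposition 8 to $\mu^\ell_\Gamma$ and the box with $\ell$-th radius $\sigma$ and all other radii $1$. This is allowed although $\mu^\ell_\Gamma$ depends on $X$, since that proposition holds for all measures simultaneously. We obtain a union $\Sigma_{\Gamma,\ell}$ of $n^8$ slabs of width $\sigma$ outside which
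$$L_n((\mu_\Gamma^\ell)_t,V)\le4n^{-3}\|\mu_\Gamma\|.$$
Inside $\Sigma_{\Gamma,\ell}$ we use the trivial bound $2\|\mu_\Gamma^\ell\|$. By (11), every $t\in J\cap B(t_0,R)$ satisfies
$$L_n(\mu_t,\delta^{-s})\le Cn^{-3}+2\sum_\Gamma\sum_{\ell\ge1}\|\mu^\ell_\Gamma\|\,1_{\Sigma_{\Gamma,\ell}}(t).$$
Integrate against $\nu$ and use $\sum_{\Gamma,\ell}\|\mu_\Gamma^\ell\|\le1$. $\square$

In the next two proofs, $\{t_i\}$ is a maximal $R$-separated subset of $J$. It has at most $CR^{-Q}$ points. The balls $B(t_i,R)$ cover $J$, and the balls $B(t_i,3R)$ have bounded overlap.

### Proof of Theorem 1

We may assume $\dim_\rho F>0$. Fix $0<s\le d$ and $\gamma$ with $s<\gamma<\dim_\rho F$. Take a $\gamma$-Frostman measure $\mu$ on a compact subset of $F$. Choose $\varepsilon$ as in Proposition 10, and then choose $1<\alpha<1/(1-\varepsilon)$.

Let $\nu$ be branching. Let $J(n_0)$ be the Borel set of $t\in J$ at which the inequality in (3) holds, for this $\alpha$ and all $\ell$, at the radii $r=2\cdot2^{-(1-\varepsilon)n}$ with $n\ge n_0$. These sets exhaust $J$ up to a $\nu$-null set.

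Suppose a slab $S_\ell(u,\sigma)$ contains a point $t\in J(n_0)\cap B(t_i,R)$. For large $n$ we have $2\sigma\le(2R)^\alpha$, and hence
$$S_\ell(u,\sigma)\cap B(t_i,R)\subset B(t,2R)\cap S_\ell(t,(2R)^\alpha).$$
By (3), this set has measure at most $Cn^{-11}\nu(B(t_i,3R))$.

Apply (10) to the restriction of $\nu$ to $J(n_0)\cap B(t_i,R)$ and sum over $i$. This gives
$$\int_{J(n_0)}L_n(\mu_t,2^{ns})\,d\nu(t)\le Cn^{-3}.$$
Thus $\sum_n nL_n(\mu_t,2^{ns})<\infty$ for $\nu$-almost every $t\in J$, and Lemma 7 applies. If $\dim_\rho F>d$, take $s=d$. Otherwise let $s$ increase to $\dim_\rho F$ along a sequence. $\square$

### Proof of Theorem 2 when $\dim_\rho F>d$

If $\dim_\rho F>Nd$, use Theorem 3. Otherwise fix $d<\gamma<\dim_\rho F$, a $\gamma$-Frostman measure $\mu$ on a compact subset of $F$, and $0<\varepsilon<(\gamma-d)/(Nd)$.

Let $\nu$ be $\tau$-Frostman on $J$ with $\tau>Q-\varepsilon$. Since $1/H_\ell>1$, the intersection of $B(t_i,R)$ with a slab of width $\sigma$ is covered by $C(R/\sigma)^{Q-1}$ balls of radius $\sigma$. Summing (10) over $i$, with $s=d$, gives
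$$\int L_n(\mu_t,2^{nd})\,d\nu\le Cn^{-3}+Cn^8R^{-Q}(R/\sigma)^{Q-1}\sigma^\tau\le Cn^{-3}+n^C\delta^{\tau-Q+\varepsilon}.$$
So the Borel set $\{t\in J:\sum_n nL_n(\mu_t,2^{nd})=\infty\}$ is null for every such $\nu$. By Frostman's lemma its $\rho$-dimension is at most $Q-\varepsilon$, and by Lemma 7 it contains $E(F)\cap J$. Letting $\gamma$ and $\varepsilon$ increase gives
$$\dim_\rho E(F)\le Q-\frac{\dim_\rho F-d}{Nd}.\qquad\square$$

## 5. Collision estimates

Put $W_t(x,y)=X(x+t)-X(y+t)$. For a finite set $P$, let $G(P)=\prod_\ell\pi_\ell P$, so that $|G(P)|\le|P|^N$.

**Lemma 11.** *Let $p,p'\in I+J$, let $P_0,P_1\subset I+J$ be finite, and let $0<r\le1$. Suppose that for some $\ell$ we have $|p_\ell-q_\ell|^{H_\ell}\ge r$ for all $q\in P_0\cup\{p'\}$. Put $u=\min\{1,\rho(p,G(P_1))\}$, with $u=1$ if $P_1$ is empty. Then*
$$\mathbb P\big(|X(p)-X(p')|\le4\delta\ \big|\ X(q),\ q\in P_0\cup P_1\cup\{p'\}\big)\le C\min\{1,(\delta/(ru))^d\}.$$

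*Proof.* We may assume $u>0$. Since $G(P_1)$ is a product, some coordinate $i$ satisfies $|p_i-q_i|^{H_i}\ge u$ for all $q\in P_1$. Take the box with $\ell$-th radius $r/2$, $i$-th radius $u/2$ and other radii $1$, using the smaller value if $i=\ell$. Its weight is at least $ru/4$. By Lemma 6, the conditional density of $X(p)$ is at most $C(ru)^{-d}$. $\square$

The next lemma handles distant pairs. Its moment estimate is Balança's [1, Lemma 3.1], which follows Kaufman [7]. We include the proof.

**Lemma 12.** *Almost surely, for all large $n$, all distinct $x,y\in I$, all $0<\tau\le Q$ and all $\tau$-Frostman measures $\nu$ on $J$,*
$$\nu\{t:|W_t(x,y)|\le\delta\}\lessapprox\delta^{\tau-Q}(\delta/\rho(x,y))^d.$$

*Proof.* For distinct $x,y\in I_n$, let $Y(x,y)$ be the Lebesgue measure of $\{t\in J:|W_t(x,y)|\le4\delta\}$. Expand $\mathbb EY^n$ as an integral over $t_1,\dots,t_n$, and integrate out the variables from last to first.

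At step $j$, apply Lemma 11 with $p=x+t_j$, $p'=y+t_j$, $r=\min\{1,\rho(x,y)\}$, $P_0=\emptyset$ and $P_1=\{x+t_i,y+t_i:i<j\}$. Since $d<Q$, we have $\sup_z\int_J\min\{1,\rho(t,z)\}^{-d}dt<\infty$. Hence
$$\mathbb EY^n\le\big(Cn^N(\delta/\rho(x,y))^d\big)^n.$$
By Markov's inequality, the bound $Y\le n^{N+1}(\delta/\rho(x,y))^d$ fails with probability at most $(C/n)^n$. So almost surely it holds for all net pairs once $n$ is large.

For general $x,y$ we may assume $\rho(x,y)>\delta$, and then $\rho(x^*,y^*)\ge\rho(x,y)/2$. If $|W_t(x,y)|\le\delta$, then (4) gives $|W_{t'}(x^*,y^*)|\le4\delta$ for all $t'\in J\cap B(t,\delta/n)$. By comparing volumes, the set of such $t$ is covered by $C(n/\delta)^QY(x^*,y^*)$ balls of radius $2\delta/n$. The Frostman bound completes the proof. $\square$

For close pairs we exchange the roles of $x$ and $t$.

**Lemma 13.** *Almost surely, the following holds for every rational $\gamma>0$ and all large $n$. Put $\beta=\min\{\gamma,d\}$. For every $\gamma$-Frostman measure $\mu$ on $I$ and every $R\in[\delta,1]$,*
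$$(\mu\times\mu)\{\rho(x,y)\le R,\ |W_t(x,y)|\le\delta\}\lessapprox R^\gamma(\delta/R)^\beta\tag{12}$$
*for all $t\in J$ outside a union of $\lessapprox(R/\delta)^{6d}$ slabs of width $R$.*

*Proof.* For dyadic $r\in[\delta,1]$, put $\Delta=\delta/r$ and $m=\lceil n^2\Delta^{-2\beta}\rceil$.

**Step 1: finite models.** A *model* is a measure $\hat\eta$ that is a sum of at most $m$ point masses of size $1/m$, located at pairs $(x,y)\in I_n^2$ with $\rho(x,y)\ge r/2$, and that satisfies
$$\hat\eta(B(z,u)\times I_n)\le(2^d+1)u^\beta\qquad\text{for all $z$ and all }u\ge\Delta.\tag{13}$$
Let $P$ be the set of at most $2m$ points occurring in these pairs, and put $Z(t)=\hat\eta\{|W_t|\le2\delta\}$. Call $t_1,\dots,t_m\in J_n$ *separated for $\hat\eta$* if
$$|(p+t_j)_\ell-(p'+t_{j'})_\ell|^{H_\ell}\ge r/2\qquad\text{for all $\ell$, all $p,p'\in P$ and all }j\ne j'.$$
We claim that almost surely, for large $n$, every model and every separated sequence satisfy
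$$\min_jZ(t_j)<n^{N+2}\Delta^\beta.\tag{14}$$

Fix a model and a separated sequence. Expand $\mathbb E\prod_jZ(t_j)^n$ as an integral over $nm$ pairs, listed in order of $j$, and integrate them out from last to first. For a pair $(x,y)$ attached to $t_j$, apply Lemma 11 with $p=x+t_j$, $p'=y+t_j$ and separation $r/2$. Take $P_0=\bigcup_{j'<j}(P+t_{j'})$, and let $P_1$ consist of the at most $2n$ translated points of the earlier pairs attached to $t_j$.

Summing (13) over at most $n+1$ dyadic scales and using $\beta\le d$, we get, for every $z$,
$$\int\min\Big\{1,\Big(\frac{\Delta}{\min\{1,\rho(x,z)\}}\Big)^d\Big\}\,d\hat\eta(x,y)\le Cn\Delta^\beta.$$
Since $|G(P_1)|\le(2n)^N$, it follows that
$$\mathbb E\prod_jZ(t_j)^n\le(Cn^{N+1}\Delta^\beta)^{nm}.$$
So (14) fails with probability at most $(C/n)^{nm}$. For each of the $n+1$ values of $r$, there are at most $e^{Cnm}$ choices of model and sequence. The Borel–Cantelli lemma proves the claim.

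**Step 2: sampling a model.** Fix a sample path for which the claim holds, and fix $\mu$ and $r$. Let $\eta$ be $(2r)^{-\gamma}$ times the restriction of $\mu\times\mu$ to $\{r<\rho(x,y)\le2r\}$. Its first marginal is dominated by $\mu$. Let $\eta^*$ be its image under rounding. Then $\eta^*(B(z,u)\times I_n)\le(2u)^\beta$ for $u\ge\Delta$.

Make $\eta^*$ a probability measure by adding a dummy point. Draw $m$ independent samples from it, and let $\hat\eta$ be their empirical measure with the dummy point removed. By Hoeffding's inequality, the two measures differ by more than $\Delta^\beta$ on a given set with probability at most $2e^{-2n^2}$.

Apply this to the sets $\{|W_t|\le2\delta\}$ with $t\in J_n$, and to the sets $(B(z,u)\cap I_n)\times I_n$. Since balls are axis-parallel rectangles, there are at most $e^{Cn}$ such sets. So some sample has error at most $\Delta^\beta$ on all of them, and this sample is a model.

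Call $t\in J$ bad if $\eta\{|W_t|\le\delta\}>2n^{N+2}\Delta^\beta$. By (5), every bad $t$ satisfies $Z(t^*)\ge n^{N+2}\Delta^\beta$.

Suppose the bad set is not covered by $4Nm^3$ slabs of width $r$. Then we can choose bad points $t_1,\dots,t_m$ successively so that
$$t_j\notin S_\ell(t_{j'}+p'-p,r)\qquad\text{for all $j'<j$, all $\ell$ and all }p,p'\in P.$$
Their roundings are separated for $\hat\eta$, which contradicts (14).

**Step 3: summation.** We have shown that, outside $4Nm^3$ slabs of width $r$, the pairs with $r<\rho(x,y)\le2r$ contribute $\lessapprox r^\gamma(\delta/r)^\beta$ to (12). Pairs with $\rho(x,y)\le\delta$ contribute at most $\delta^\gamma$. Sum over dyadic $r\in[\delta,R]$, using $\beta\le\gamma$ and $m^3\lessapprox(R/\delta)^{6d}$. $\square$

### Proof of Theorem 2 when $\dim_\rho F\le d$

We may assume $\dim_\rho F>0$. Fix a rational $0<\gamma<\dim_\rho F$ and a $\gamma$-Frostman measure $\mu$ on a compact subset of $F$. Put
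$$b=\frac1{10d},\qquad\tau=Q-b(d-\gamma),\qquad R=\delta^{1-b}.$$
Let $\nu$ be $\tau$-Frostman on $J$.

A slab of width $R$ has $\nu$-measure at most $CR^{\tau-Q+1}\le C\delta^{0.81}$. Lemma 13 excludes $\lessapprox\delta^{-0.6}$ slabs. Hence, for $\nu$-almost every $t$ and all large $n$, the left side of (12) is $\lessapprox\delta^\gamma$.

For the remaining pairs, Lemma 12 and the Frostman bound on $\mu$ give
$$\int(\mu\times\mu)\{\rho(x,y)>R,\ |W_t|\le\delta\}\,d\nu(t)\lessapprox\delta^{\tau-Q}\delta^dR^{\gamma-d}=\delta^\gamma.$$
By Markov's inequality and the Borel–Cantelli lemma, $\nu$-almost every $t$ therefore satisfies
$$(\mu\times\mu)\{|W_t|\le2^{-n}\}\le n^C2^{-n\gamma}\quad\text{for all large }n.$$
For such $t$, the measure $\mu_t$ has finite $s$-energy for every $0<s<\gamma$.

The set of $t$ without this energy property is Borel and does not depend on $\nu$. Frostman's lemma gives
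$$\dim_\rho\{t:\dim X(F+t)<\gamma\}\le Q-\frac{d-\gamma}{10d}.$$
The set $E(F)$ is the union of these sets over rational $\gamma<\dim_\rho F$. This proves the bound, and also the assertion for $\dim_\rho F=d$. $\square$

### Proof of Theorem 4

The argument passes from one scale to the next, in the spirit of the local entropy averages of Hochman and Shmerkin [4].

Let $\gamma_0$ be the common dimension, which we may assume is positive. Fix $0<s<\min\{d,\gamma_0\}$ and $0<b<1/2$. Choose rationals $0<\gamma<\gamma_0<\gamma'$ such that, with $\beta=\min\{\gamma,d\}$,
$$\theta:=b(\beta-s)-(\gamma'-\gamma)>0.$$
The set $F$ is covered by countably many compact sets of upper box dimension less than $\gamma'$ in the metric $\rho$. One of them meets $F$ in $\rho$-dimension greater than $\gamma$. So there is a $\gamma$-Frostman measure $\mu$ on a compact subset of $F$ which, for all small $R$, can be partitioned into at most $R^{-\gamma'}$ Borel pieces of $\rho$-diameter at most $R$.

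Put $n_1=1$ and $n_{i+1}=\lceil n_i/(1-b)\rceil$. At stage $i$, take $n=n_{i+1}$ and $R=2^{-n_i}$, so that $R$ is comparable to $\delta^{1-b}$. Use nested grids in $\mathbb R^d$ whose level-$j$ cubes have diameter $2^{-j}$.

Given $t$, call a level-$n$ cube *heavy* if its $\mu_t$-mass exceeds $(\delta/R)^s$ times the mass of its level-$n_i$ ancestor. Let $A_i$ be the union of the heavy cubes.

Each ancestor contains at most $(R/\delta)^s$ heavy cubes. By (4), the image of each piece meets at most $Cn^d$ ancestors. So the preimage of $A_i$ in the support of $\mu$ splits into $\lessapprox R^{-\gamma'}(R/\delta)^s$ disjoint sets, within each of which all pairs satisfy $\rho(x,y)\le R$ and $|W_t(x,y)|\le\delta$. For $t$ outside the slabs of Lemma 13, Cauchy–Schwarz gives
$$\mu_t(A_i)^2\lessapprox R^{\gamma-\gamma'}(\delta/R)^{\beta-s}\le C\delta^\theta.$$

Suppose $t$ lies in those slabs for only finitely many $i$. Then $\mu_t$-almost every $z$ lies in only finitely many $A_i$. The level-$n_i$ cube containing such a point $z$ has mass $O_z(2^{-sn_i})$, so its level-$j$ cube has mass $O_z(2^{-s(1-b)j})$ for all $j$. The mass distribution principle gives $\dim X(F+t)\ge s(1-b)$.

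The slabs at stage $i$ are coordinate preimages of $\lessapprox R^{-12db}$ intervals of length at most $2R$. The limit superior of these unions of intervals has dimension at most $12db$. Taking a union over $a$, we obtain $D(s,b)\subset\mathbb R$ of dimension at most $12db$ such that $\dim X(F+t)\ge s(1-b)$ whenever no coordinate of $t$ lies in $D(s,b)$.

Take $s_k\uparrow\min\{d,\gamma_0\}$ and $b_k\downarrow0$, and put $D=\limsup_kD(s_k,b_k)$. Then $\dim D=0$. If no coordinate of $t$ lies in $D$, the lower bound holds for all large $k$, and (1) follows. $\square$

## 6. Proof of Proposition 5

Choose $\alpha>0$ with $\alpha Q<d$ and $\alpha+d/Q<1$. Put
$$\beta_0=\frac{\alpha Q}{\alpha+d/Q}\in(\alpha Q,Q),$$
and fix $\beta\in(\alpha Q,\beta_0)$. Let $(t_j)$ be a dense sequence in $[0,\infty)^N$, and let $\mu_0$ be Lebesgue measure on $[1,2]^N$. We construct probability measures $\mu_j$ with bounded densities and nested supports.

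Given $\mu_{j-1}$, take a small $\delta_j<1/j$ and put $r_j=\delta_j^\alpha$. Below, the constants $C_j$ do not depend on $\delta_j$. Partition $[1,2]^N$ into at most $Cr_j^{-Q}$ rectangles of $\rho$-diameter at most $r_j$. Cover $f([1,2]^N+t_j)$ by at most $C_j\delta_j^{-d}$ closed cubes of side $\delta_j$.

For each rectangle of positive mass, choose the cube whose preimage under $f(\cdot+t_j)$ has the largest $\mu_{j-1}$-mass within that rectangle. Restrict the measure on the rectangle to this preimage, and rescale it so that the rectangle keeps its mass. The resulting measure $\mu_j$ has density at most $C_j\delta_j^{-d}$.

For $u\le r_j$,
$$\mu_j(B(x,u))\le C_j\min\{r_j^Q,\ u^Q\delta_j^{-d}\}\le C_ju^{\beta_0}.$$
For $u\ge r_j$,
$$\mu_j(B(x,u))\le\mu_{j-1}(B(x,u+r_j))\le C_ju^Q.$$
So we can choose $\delta_j$ small enough that $\mu_j(B(x,u))\le u^\beta$ for all $u\le2^jr_j$. The numbers $K_j=\sup_{x,u}u^{-\beta}\mu_j(B(x,u))$ then satisfy
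$$K_j\le\max\{1,(1+2^{-j})^\beta K_{j-1}\},$$
so they are bounded. A weak limit point of $(\mu_j)$ is carried by $F=\bigcap_j\operatorname{supp}\mu_j$ and gives mass $O(u^\beta)$ to balls of radius $u$. Hence $\dim_\rho F\ge\beta$.

By construction, $f(F+t_j)$ is covered by $C\delta_j^{-\alpha Q}$ cubes of side $\delta_j$. By uniform continuity, the tripled cubes cover $f(F+t)$ for all $t$ in a relatively open neighbourhood $O_j$ of $t_j$. On the dense $G_\delta$ set $\limsup_jO_j$ we therefore have
$$\dim f(F+t)\le\alpha Q<\min\{d,\dim_\rho F\}.\qquad\square$$
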